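\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\renewcommand{\H}{\mathcal H}
\newcommand{\T}{\Im}
\newcommand{\F}{\mathcal F}
\newcommand{\Up}{\mathbf U^+}
\newcommand{\Um}{\mathbf U^-}
\newcommand{\Uim}{\mathbf U^{\rm FL}}
\newcommand{\HTreg}{H_T^{\rm reg}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Flux-limited solutions for regional control problems:\\
comparison without doubling of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the comparison principle of Barles, Briani,
Chasseigne and Imbert for bounded semicontinuous flux-limited sub and
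supersolutions of stationary Hamilton-Jacobi equations on two half-spaces.
Averaging the subsolution at scale $\e$ along the interface and at scale
$\e^2$ across it produces an admissible test-function, and a single use of the
supersolution inequality ends the proof. There is no doubling of variables, no
choice of special slopes and no blow-up. We then recover the two other results
of these authors: the flux limiters of the value functions of regional control,
and the vanishing viscosity limit.
\end{abstract}

%-------------------------------------
\section{Introduction}
%-------------------------------------

Control problems whose dynamics and costs jump across a hypersurface lead to
Hamilton-Jacobi equations for which Ishii's viscosity solutions are in general
not unique \cite{BBC1}. The flux-limited solutions of Imbert and Monneau
\cite{IM,IM-md} restore uniqueness by prescribing a third Hamiltonian on the
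interface, the \emph{flux limiter}. In the model geometry
\[
\Omega_1:=\{x\in\R^N: x_N>0\},\quad \Omega_2:=\{x\in\R^N:x_N<0\},\quad
\H:=\{x\in\R^N:x_N=0\},
\]
the problem is written
\[\tag{HJ-FL}
\begin{cases}
u+H_1(x,Du)=0 & \text{in }\Omega_1,\\
u+H_2(x,Du)=0 & \text{in }\Omega_2,\\
u+G(x,D_\H u)=0 & \text{on }\H,
\end{cases}
\]
and the test-functions are continuous, but only piecewise $C^1$. The central
theorem of Barles, Briani, Chasseigne and Imbert \cite[Theorem~2.5]{BBCI} is
the comparison principle for (HJ-FL). Our purpose is to prove it, in full
generality, by a more elementary argument.

Several proofs of this result or of close variants are available. The first
one \cite{IM,IM-md} doubles the variables by means of a vertex test function.
In \cite{BBCI}, that function is replaced by an explicit one, built on two
slopes which are found by studying the monotone parts of $H_1$ and $H_2$; the
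variables are doubled twice, and five configurations of the maximum points are
examined at the interface. Barles and Chasseigne \cite{BC} regularize the
subsolution in the tangential variables before constructing such slopes. Lions
and Souganidis \cite{LS1,LS2}, and then Forcadel, Imbert and Monneau
\cite{FIM1,FIM2}, reach non-convex Hamiltonians; their arguments for problems
with tangential variables combine sup-convolutions, blow-ups and a
one-dimensional analysis of critical slopes. Finally, Oudet \cite{Ou} adapts the
control arguments of \cite{BBC1}, and Siconolfi \cite{Si} avoids the doubling of
variables on one-dimensional networks through a semidiscrete problem.

The idea used here is to turn the subsolution $u$ into a test-function. We
mollify $u$ three times: in $\Omega_1$, in $\Omega_2$ and on $\H$. By
convexity, each of the three functions almost satisfies the corresponding
inequality in the classical sense, but they do not agree on $\H$. If the kernel
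has width $\e$ along $\H$ and thickness $\e^2$, the mismatch is of size $\e^2$
and varies at scale $\e$, so its gradient is $O(\e)$. It can therefore be
subtracted at no cost. The resulting function is used to test the
supersolution, which is never regularized.

Mollifying the subsolution of a convex equation is a classical device, see
\cite{Li} or the appendix of \cite{DFIZ}, and Ishii \cite{Is} uses
regularizations up to the boundary for Neumann problems. Mollification along
$\H$ comes from \cite{BBC1}. The closest construction we know is that of Goreac,
Kobylanski and Martinez \cite{GKM}, who smooth subsolutions edge by edge on a
one-dimensional network and then adjust their values at the junction. The
mismatch is a constant in that setting. In higher dimension it is a function
whose gradient enters the Hamiltonians, and what we add is the two-scale
correction which controls this gradient.

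Section~\ref{sect:FL} contains the whole proof of the comparison principle. Its
only outside ingredients are Rademacher's theorem, Jensen's inequality and the
existence of a $C^1$ test-function at a point of differentiability. The rest of
the article deals with the two other results of \cite{BBCI}.
Section~\ref{sect:control} recalls the regional control problem,
Section~\ref{sect:value} identifies the flux limiters of its value functions,
and Section~\ref{sect:vanishing} treats the vanishing viscosity limit. The
appendix gathers some formulas which are needed only in these last two
sections.

%-------------------------------------
\section{Flux-limited solutions}\label{sect:FL}
%-------------------------------------

\subsection{Assumptions and definitions}

We write $x=(x',x_N)$, identify $\H$ with $\R^{N-1}$ and denote by $D_\H$ the
gradient in $x'$. When $N=1$, $\H$ is a point and carries the unit mass. For
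$i=1,2$, the control set $A_i$, the dynamic $b_i$ and the cost $l_i$ are as in
\cite{BBCI}.
\begin{itemize}
\item[{[H0]}] $A_i$ is a compact metric space. The map
$b_i:\R^N\times A_i\to\R^N$ is continuous, bounded by $M_b$, and Lipschitz
continuous in $x$ uniformly in the control.
\item[{[H1]}] The map $l_i:\R^N\times A_i\to\R$ is continuous and bounded by
$M_l$.
\item[{[H2]}] For all $x$, the set
$K_i(x):=\{(b_i,l_i)(x,\alpha_i):\alpha_i\in A_i\}$ is closed and convex, and
$b_i(x,A_i)\supset\overline{B(0,\delta)}$, where $\delta>0$ does not depend on
$x$.
\item[{[HG]}] $G:\H\times\R^{N-1}\to\R$ is continuous. In its second variable,
it is convex, and Lipschitz continuous uniformly in $x$.
\end{itemize}
In \cite{BBCI}, [HG] also includes a structure condition on the $x$-dependence
of $G$, which we do not need. We set
\[
H_i(x,p):=\sup_{\alpha_i\in A_i}\{-b_i(x,\alpha_i)\cdot p-l_i(x,\alpha_i)\}.
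\]
The Hamiltonian $H_1^+$ is the same supremum as $H_1$, restricted to the
controls with $b_1\cdot e_N>0$, and $H_2^-$ is the same supremum as $H_2$,
restricted to those with $b_2\cdot e_N<0$.

Only the following facts are used in this section. The functions $H_1,H_2,G$
are continuous, and they are convex and $M$-Lipschitz in the gradient variable
for some $M$. Moreover $H_1^+\le H_1$, $H_2^-\le H_2$ and
\begin{equation}\label{coer}
H_i(x,p)\ge\delta|p|-M_l,\qquad \max(H_1^+,H_2^-)(x,p)\ge\delta|p|-M_l .
\end{equation}
The last inequality holds because the velocities $b$ with $b\cdot e_N\ne0$ are
dense in $\overline{B(0,\delta)}$, and each of them is allowed in $H_1^+$ or in
$H_2^-$.

Let $\T$ be the space of the functions $\psi\in C(\R^N)$ whose restrictions
$\psi_i$ to $\overline\Omega_i$ are $C^1$.

\begin{defi}[Flux-limited sub and supersolutions]\label{def:FL}
A bounded upper semicontinuous (usc) function $u$ is a flux-limited subsolution
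of {\rm(HJ-FL)} if, whenever $\psi\in\T$ and $u-\psi$ has a local maximum in
$\R^N$ at $x$,
\[
\begin{aligned}
u(x)+H_i(x,D\psi_i(x))&\le0 &&\text{if }x\in\Omega_i,\\
u(x)+\max\big(G(x,D_\H\psi(x)),\,H_1^+(x,D\psi_1(x)),\,H_2^-(x,D\psi_2(x))\big)
&\le0 &&\text{if }x\in\H.
\end{aligned}
\]
A bounded lower semicontinuous (lsc) function is a flux-limited supersolution if
the reverse inequalities hold at local minimum points. A solution is a function
with both properties.
\end{defi}

For $\psi\in\T$, it is convenient to set
\[
\F[\psi](x):=
\begin{cases}
H_i(x,D\psi_i(x)) & \text{if }x\in\Omega_i,\\
\max\big(G(x,D_\H\psi(x)),\,H_1(x,D\psi_1(x)),\,H_2(x,D\psi_2(x))\big)
&\text{if }x\in\H.
\end{cases}
\]
Since $H_1^+\le H_1$ and $H_2^-\le H_2$, a flux-limited supersolution $v$
satisfies
\begin{equation}\label{super}
v(x)+\F[\psi](x)\ge0\quad\text{at every local minimum point $x$ of $v-\psi$.}
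\end{equation}

\subsection{The comparison result}

We start with a standard property of subsolutions.

\begin{lem}[Subsolutions are almost everywhere subsolutions]\label{lem:ae}
Under {\rm[H0]-[H2]} and {\rm[HG]}, a flux-limited subsolution $u$ is Lipschitz
continuous and
\begin{equation}\label{sub}
u+H_i(x,Du)\le0\ \text{ a.e. in }\Omega_i\ (i=1,2),\qquad
u+G(x,D_\H u)\le0\ \text{ a.e. on }\H,
\end{equation}
where the last inequality refers to the Lebesgue measure of $\R^{N-1}$.
\end{lem}

\begin{proof}
Let $L:=(\|u\|_\infty+M_l+1)/\delta$ and $y\in\R^N$. The function
$x\mapsto u(x)-L|x-y|$ has a maximum point $\bar x$. If $\bar x\neq y$, the cone
is smooth near $\bar x$ with a gradient of norm $L$, and the subsolution
inequality and \eqref{coer} give $u(\bar x)+\delta L-M_l\le0$, which is false.
Hence $\bar x=y$, that is $u(x)-u(y)\le L|x-y|$ for all $x$.

By Rademacher's theorem, $u$ is differentiable a.e. in $\R^N$ and $u(\cdot,0)$
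is differentiable a.e. in $\R^{N-1}$. At a point of differentiability, a
continuous function is touched from above by a $C^1$ function with the same
gradient \cite[\S10.1.2]{Ev}. This gives the inequalities in $\Omega_i$. If
$\phi$ touches $u(\cdot,0)$ from above at $x'$, then the function
$y\mapsto\phi(y')+L|y_N|$, which belongs to $\T$, touches $u$ from above at
$(x',0)$. This gives the inequality on $\H$.
\end{proof}

Our main result is the following.

\begin{theo}[Comparison principle]\label{thm:comp}
Assume {\rm[H0]-[H2]} and {\rm[HG]}. Let $u$ be a bounded usc flux-limited
subsolution and $v$ a bounded lsc flux-limited supersolution of {\rm(HJ-FL)}.
Then $u\le v$ in $\R^N$.
\end{theo}

It rests on the next lemma, which is proved just after the theorem.

\begin{lem}[From subsolutions to test-functions]\label{lem:smooth}
Let $u$ be a bounded $L$-Lipschitz function satisfying \eqref{sub}. There are
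functions $\psi^\e\in\T$, $0<\e\le1$, of class $C^\infty$ on each
$\overline\Omega_i$, such that $|\psi^\e-u|\le3L\e$ in $\R^N$ and, for every
$R>0$,
\[
\sup_{|x|\le R}\big(u(x)+\F[\psi^\e](x)\big)\le o(1)\quad\text{as }\e\to0 .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By Lemma~\ref{lem:ae}, we can apply Lemma~\ref{lem:smooth} to $u$. Fix
$\gamma>0$ and set $\zeta(x):=(1+|x|^2)^{1/2}$, so that $|D\zeta|\le1$. The lsc
function $v-\psi^\e+\gamma\zeta$ has a global minimum point $x_\e$. Since
$v-\psi^\e$ is bounded uniformly in $\e$, we have $|x_\e|\le R$ for some $R$
independent of $\e$. Using \eqref{super} with $\psi=\psi^\e-\gamma\zeta$, we get
\[
0\le v(x_\e)+\F[\psi^\e](x_\e)+M\gamma\le v(x_\e)-u(x_\e)+M\gamma+o(1).
\]
Therefore, for every $x\in\R^N$,
\[
v(x)-\psi^\e(x)+\gamma\zeta(x)\ \ge\ v(x_\e)-\psi^\e(x_\e)\ \ge\ -M\gamma-o(1).
\]
Letting $\e\to0$ and then $\gamma\to0$ yields $v(x)\ge u(x)$.
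\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\rho$ and $\sigma$ be smooth probability densities, supported respectively
in the unit ball of $\R^{N-1}$ and in $(0,1)$. We define the smooth functions
\[
\begin{aligned}
w_0(x')&:=\int u(x'+\e z',0)\,\rho(z')\dd z',\\
w_i(x)&:=\iint u(x'+\e z',x_N\pm\e^2s)\,\rho(z')\sigma(s)\dd z'\dd s,
\end{aligned}
\]
with the sign $+$ for $i=1$ and $-$ for $i=2$. We then set
\[
r_i(x'):=w_0(x')-w_i(x',0),\qquad
\psi^\e(x):=w_i(x)+r_i(x')\quad\text{for }x\in\overline\Omega_i .
\]
Both pieces of $\psi^\e$ equal $w_0$ on $\H$, so $\psi^\e\in\T$.

\smallskip
\noindent{\bf Step 1: the correction is small in $C^1$.} We have
\[
r_i(x')=\int g_i(x'+\e z')\rho(z')\dd z',\quad\text{where}\quad
g_i(y'):=\int\big(u(y',0)-u(y',\pm\e^2s)\big)\sigma(s)\dd s .
\]
Since $|g_i|\le L\e^2$, differentiating the kernel gives
\begin{equation}\label{corr}
|r_i|\le L\e^2,\qquad
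|Dr_i|\le\e^{-1}\|D\rho\|_{L^1}\,L\e^2=\|D\rho\|_{L^1}L\e .
\end{equation}
As $|w_i-u|\le2L\e$, it follows that $|\psi^\e-u|\le3L\e$.

\smallskip
\noindent{\bf Step 2: the averages are almost subsolutions.} Let $m_R$ be a
common modulus of continuity of $H_1,H_2,G$ on the compact set where
$|x|\le R+2$ and $|p|\le L$. Fix $x\in\overline\Omega_i$ with $|x|\le R$. By
\eqref{sub}, for a.e. $y\in\Omega_i$ with $|y-x|\le2\e$,
\[
u(x)+H_i(x,Du(y))\le\omega:=2L\e+m_R(2\e).
\]
Thanks to the choice of the sign, $Dw_i(x)$ is the average of $Du(y)$ against a
probability density carried by these points $y$. Jensen's inequality and
\eqref{corr} then give
\[
u(x)+H_i(x,D\psi^\e_i(x))\le u(x)+H_i(x,Dw_i(x))+M|Dr_i(x')|
\le\omega+M\|D\rho\|_{L^1}L\e .
\]
In the same way, if $x\in\H$ and $|x|\le R$, then $D_\H\psi^\e(x)=Dw_0(x')$ is
an average of $D_\H u(y)$ over the points $y\in\H$ with $|y-x|\le\e$. Hence
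$u(x)+G(x,D_\H\psi^\e(x))\le\omega$.
\end{proof}

\begin{rem}\label{rem:used}
The proof shows that $u\le v$ as soon as $u$ is bounded, Lipschitz continuous
and satisfies \eqref{sub}, and $v$ is bounded, lsc and satisfies \eqref{super}
for the $\psi\in\T$ which are $C^\infty$ on each $\overline\Omega_i$.
\end{rem}

\begin{rem}[Extensions]
Convexity is used only in Step~2, where it is enough that the sublevel sets of
$H_i(x,\cdot)$ and $G(x,\cdot)$ be convex. Lemma~\ref{lem:smooth} thus holds for
quasi-convex Hamiltonians as well. It also holds for any finite number of
half-spaces glued along $\H$, since each of them is treated separately. On the
other hand, the method does not apply to the general non-convex Hamiltonians of
\cite{LS2,FIM2}.
\end{rem}

%-------------------------------------
\section{The regional control problem}\label{sect:control}
%-------------------------------------

We follow \cite{BBC1,BBCI}. For $x\in\H$ and
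$a=(\alpha_1,\alpha_2,\mu)\in A_1\times A_2\times[0,1]$, let
\[
(b_\H,l_\H)(x,a):=\mu\,(b_1,l_1)(x,\alpha_1)+(1-\mu)(b_2,l_2)(x,\alpha_2).
\]
We denote by $A_\H(x)$ the set of the $a$ such that $b_\H(x,a)\cdot e_N=0$, and
by $A_\H^{\rm reg}(x)$ its subset where
$b_1(x,\alpha_1)\cdot e_N\le0\le b_2(x,\alpha_2)\cdot e_N$. The tangential
Hamiltonian is
\[
H_T(x,p'):=\sup_{a\in A_\H(x)}\{-b_\H(x,a)\cdot p'-l_\H(x,a)\},
\]
and $\HTreg$ is the same supremum over $A_\H^{\rm reg}(x)$. Both satisfy [HG],
see Lemma~\ref{lem:app}.

A \emph{trajectory} consists of a Lipschitz curve $X:[0,\infty)\to\R^N$, a
measurable control $a(\cdot)$ and a running cost $\ell(\cdot)$ such that, for
a.e. $t$,
\[
(\dot X,\ell)=
\begin{cases}
(b_i,l_i)(X,\alpha_i) & \text{if }X(t)\in\Omega_i,\\
(b_\H,l_\H)(X,a),\ \text{ with }a(t)\in A_\H(X(t)), & \text{if }X(t)\in\H .
\end{cases}
\]
It is \emph{regular} if $a(t)\in A^{\rm reg}_\H(X(t))$ in the second case. The
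value functions $\Um(x)$, $\Up(x)$ and $\Uim(x)$ are the infima of
$\int_0^\infty\ell(t)e^{-t}\dd t$ over, respectively, all the trajectories
starting at $x$, the regular ones, and those for which $\mu\in\{0,1\}$.

We take from \cite[Theorems~2.2 and~2.3]{BBC1} only the basic properties of
these problems: $U=\mathbf U^\pm$ is bounded and Lipschitz continuous, and it
obeys the Dynamic Programming Principle
\begin{equation}\label{dpp}
U(x)=\inf\Big\{\int_0^t\ell(s)e^{-s}\dd s+e^{-t}U(X(t))\Big\}\quad\text{for all }t>0,
\end{equation}
the infimum being taken over the trajectories which define $U(x)$.

%-------------------------------------
\section{The flux limiters of the value functions}\label{sect:value}
%-------------------------------------

The next result is \cite[Theorem~4.1]{BBCI}. The proof given there relies on the
analysis of sub and supersolutions carried out in \cite{BBC1}. We derive it
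directly from \eqref{dpp}.

\begin{theo}\label{thm:value}
Assume {\rm[H0]-[H2]}. Then
\begin{enumerate}[\rm (i)]
\item $\Um\le\Up\le\Uim$ in $\R^N$;
\item $\Um$ is the unique flux-limited solution of {\rm(HJ-FL)} with $G=H_T$;
\item $\Up$ is the unique flux-limited solution of {\rm(HJ-FL)} with $G=\HTreg$.
\end{enumerate}
\end{theo}

\begin{proof}
A trajectory with $\mu\in\{0,1\}$ becomes regular, with the same cost, when the
control of weight zero is replaced by a measurable control of zero velocity,
which exists by [H2] and Filippov's selection lemma. So (i) follows from the
definitions. In (ii) and (iii), uniqueness comes from Theorem~\ref{thm:comp}. It
remains to check the viscosity inequalities for $(U,G,A_0)$ equal to
$(\Um,H_T,A_\H)$ or to $(\Up,\HTreg,A_\H^{\rm reg})$.

\smallskip
\noindent{\bf Step 1: subsolution.} Let $\psi\in\T$ touch $U$ from above at $x$.
Suppose that an admissible trajectory from $x$ stays in $\overline\Omega_i$ for
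a short time, and that $(\dot X,\ell)\to(b,l)$ as $t\to0$. It can be continued
by remaining at rest, and \eqref{dpp} gives, as $t\to0$,
\begin{equation}\label{dir}
U(x)-b\cdot D\psi_i(x)-l\le0 .
\end{equation}
With constant controls, this proves the $H_i$-inequality if $x\in\Omega_i$, and
the $H_1^+$ and $H_2^-$-inequalities if $x\in\H$.

Now let $x\in\H$ and $a=(\alpha_1,\alpha_2,\mu)\in A_0(x)$, and set
$n_i(y):=b_i(y,\alpha_i)\cdot e_N$. If $n_1(x)n_2(x)<0$, we keep
$\alpha_1,\alpha_2$ and use the feedback $n_2/(n_2-n_1)$ for the weight. It is
Lipschitz continuous near $x$ and equals $\mu$ at $x$. It generates a trajectory
on $\H$, which is regular if $a$ is, and \eqref{dir} gives
\[
U(x)-b_\H(x,a)\cdot D_\H\psi(x)-l_\H(x,a)\le0 .
\]
If $n_1(x)n_2(x)\ge0$, then $\mu n_1(x)=(1-\mu)n_2(x)=0$, so each control of
nonzero weight is tangent to $\H$. By Lemma~\ref{lem:app}(i), the same
inequality then follows from the $H_1^+$ and $H_2^-$-inequalities. Taking the
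supremum in $a$, we obtain the $G$-inequality.

\smallskip
\noindent{\bf Step 2: supersolution.} Let $\psi\in\T$ touch $U$ from below at
$x$. We first prove \eqref{super}. If it fails, then, $\F[\psi]$ being usc,
there are $\theta,t>0$ such that $\psi+\F[\psi]\le-\theta$ and $\psi\le U$ in
$\overline{B(x,M_bt)}$. Along an admissible trajectory from $x$, the function
$\psi(X)$ is Lipschitz continuous on $[0,t]$. For a.e. $s$, its derivative is
$D\psi_i(X)\cdot\dot X$ if $X(s)\in\Omega_i$, and $D_\H\psi(X)\cdot\dot X$ if
$X(s)\in\H$, because $\dot X$ is then tangent to $\H$. In both cases,
\[
\frac{\mathrm d}{\mathrm ds}\psi(X)+\ell\ge-\F[\psi](X)\ge\psi(X)+\theta .
\]
We multiply by $e^{-s}$ and integrate to find
\[
\int_0^t\ell(s)e^{-s}\dd s+e^{-t}U(X(t))\ge U(x)+\theta(1-e^{-t}),
\]
which contradicts \eqref{dpp}. This proves \eqref{super}, and settles the case
$x\notin\H$. If $x\in\H$, we apply \eqref{super} to
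$y\mapsto\psi(y)-t_1\max(y_N,0)-t_2\max(-y_N,0)$, which touches $U$ from below
at $x$ for all $t_1,t_2\ge0$. By Lemma~\ref{lem:app}(i), minimizing in $t_1,t_2$
gives the inequality of Definition~\ref{def:FL}.
\end{proof}

%-------------------------------------
\section{The vanishing viscosity limit}\label{sect:vanishing}
%-------------------------------------

The following theorem is due to Imbert and Nguyen \cite{IN}; it is
\cite[Theorem~5.1]{BBCI}. Step~1 below adapts an argument of
\cite[Section~6]{BBCI}, and the use of a convex corner in Step~2 also comes from
\cite{BBCI}. A boundary layer takes the place of the doubling of variables.

\begin{theo}\label{thm:visc}
Assume {\rm[H0]-[H2]}. For $\eta>0$, let $u_\eta$ belong to
$L^\infty(\R^N)\cap W^{2,r}_{loc}(\R^N)$ for all $r>1$ and solve
\[
-\eta\Delta u_\eta+u_\eta+H_i(x,Du_\eta)=0\quad\text{a.e. in }\Omega_i,\quad i=1,2 .
\]
Then $u_\eta\to\Up$ locally uniformly in $\R^N$ as $\eta\to0$.
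\end{theo}

\begin{proof}
We use Bony's maximum principle \cite{Bo}: if $w\in W^{2,r}_{loc}$ with $r>N$
has a local maximum at $x$, the essential lower limit of $\Delta w$ at $x$ is
nonpositive. It shows that the $C^1$ function $u_\eta$ is a viscosity solution
in Ishii's sense, which means that each viscosity inequality holds at $x$ for
some $i$ such that $x\in\overline\Omega_i$. Testing with
$\pm\gamma(1+|x|^2)^{1/2}$ and letting $\gamma\to0$, we get $|u_\eta|\le M_l$.

Let $\overline u$ and $\underline u$ be the upper and lower half-relaxed limits
of $u_\eta$. By the usual stability result \cite{Ba}, they are respectively a
sub and a supersolution of $u+H_i(x,Du)=0$ in the same sense. Take $G=\HTreg$.
We show that $\overline u$ satisfies \eqref{sub} and that $\underline u$
satisfies \eqref{super} for piecewise $C^\infty$ test-functions.
Theorem~\ref{thm:value}, Lemma~\ref{lem:ae} and Remark~\ref{rem:used} then give
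$\overline u\le\Up\le\underline u$, which is the result. Once $x\in\H$ and $p'$
are fixed, we write $h_i(s):=H_i(x,p'+se_N)$.

\smallskip
\noindent{\bf Step 1: the upper limit.} As in Lemma~\ref{lem:ae}, $\overline u$
is Lipschitz continuous and satisfies \eqref{sub} in $\Omega_1$ and $\Omega_2$.
Let $\phi\in C^1(\H)$ touch $\overline u(\cdot,0)$ from above at $x\in\H$; we may
assume that the contact is strict. Set $p':=D\phi(x')$ and take $\lambda$ from
Lemma~\ref{lem:app}(iii). As $k\to\infty$, the function
\[
y\mapsto\overline u(y)-\phi(y')-\lambda y_N-ky_N^2
\]
has local maximum points $y^k\to x$. Along a subsequence, there is a fixed $i$
such that $y^k\in\overline\Omega_i$ and
\[
\overline u(y^k)+H_i\big(y^k,D\phi((y^k)')+s_ke_N\big)\le0,\qquad
s_k:=\lambda+2ky^k_N .
\]
By \eqref{coer}, the $s_k$ have a cluster point $s$, with $s\ge\lambda$ if $i=1$
and $s\le\lambda$ if $i=2$. Hence
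$\overline u(x)+\HTreg(x,p')\le\overline u(x)+h_i(s)\le0$. This gives
\eqref{sub} on $\H$.

\smallskip
\noindent{\bf Step 2: the lower limit.} Only the points of $\H$ have to be
considered. Let $\psi\in\T$ be piecewise $C^\infty$ and let $x\in\H$ be a local
minimum point of $\underline u-\psi$, which we may assume to be strict. Suppose
that $\F[\psi](x)<c:=-\underline u(x)$, and write $D\psi_i(x)=p'+q_ie_N$. Then
$h_i(q_i)<c$ for $i=1,2$. Moreover $\HTreg(x,p')<c$, so Lemma~\ref{lem:app}(ii)
and the continuity of $h_1$ provide $s_1>s_2$ with $h_i(s_i)<c$ for $i=1,2$. We
set
\[
\varphi^\eta(y):=\psi(y)+(s_i-q_i)\int_0^{y_N}e^{-|t|/\sqrt\eta}\dd t
\quad\text{for }y\in\overline\Omega_i .
\]
Since $\varphi^\eta\to\psi$ uniformly, along a sequence $\eta\to0$ there are
local minimum points $y^\eta\to x$ of $u_\eta-\varphi^\eta$ such that
$u_\eta(y^\eta)\to-c$.

On $\H$ and near $x$, the normal derivative of $\varphi^\eta_1$ is strictly
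larger than that of $\varphi_2^\eta$, since they are close to $s_1$ and $s_2$.
Such a corner cannot touch the $C^1$ function $u_\eta$ from below. Hence, for
small $\eta$, $y^\eta$ lies in some $\Omega_i$ and
\[
u_\eta(y^\eta)+H_i(y^\eta,D\varphi^\eta(y^\eta))\ge\eta\Delta\varphi^\eta(y^\eta)=O(\sqrt\eta).
\]
Along a subsequence, $i$ is fixed and $D\varphi^\eta(y^\eta)\to p'+se_N$ with
$s$ between $q_i$ and $s_i$. We obtain $h_i(s)\ge c$, whereas $h_i(s)<c$ by
convexity. This contradiction proves \eqref{super}.
\end{proof}

\appendix

%-------------------------------------
\section{Appendix}
%-------------------------------------

The formulas below are variants of those in the appendix of \cite{BBCI}; see
also \cite{Ou}. We prove them with the minimax theorem \cite{Sion}, in this
form: if $K$ and $C$ are convex subsets of Euclidean spaces, $K$ is compact, and
$f$ is affine in each of its two variables, then
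$\inf_C\sup_Kf=\sup_K\inf_Cf$.

\begin{lem}\label{lem:app}
Assume {\rm[H0]-[H2]}. Let $x\in\H$, $p\in\R^N$, $p'\in\R^{N-1}$ and
$h_i(s):=H_i(x,p'+se_N)$.
\begin{enumerate}[\rm (i)]
\item $H_1^+$ and $H_2^-$ do not change if the controls with $b_i\cdot e_N=0$
are allowed in their definition, and
\[
H_1^+(x,p)=\min_{t\ge0}H_1(x,p-te_N),\qquad H_2^-(x,p)=\min_{t\ge0}H_2(x,p+te_N).
\]
\item $H_T$ and $\HTreg$ satisfy {\rm[HG]}, and
\[
H_T(x,p')=\min_{s_1=s_2}\max_{i=1,2}h_i(s_i),\qquad
\HTreg(x,p')=\min_{s_1\ge s_2}\max_{i=1,2}h_i(s_i).
\]
\item There is $\lambda\in\R$ such that $h_1\ge\HTreg(x,p')$ on
$[\lambda,+\infty)$ and $h_2\ge\HTreg(x,p')$ on $(-\infty,\lambda]$.
\end{enumerate}
\end{lem}

\begin{proof}
All the minima are attained because of \eqref{coer}.

(i) By [H2], a pair $(b,l)\in K_1(x)$ with $b\cdot e_N=0$ can be mixed with a
small amount of a pair whose velocity is $\delta e_N$. This proves the first
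claim for $H_1^+$. Next, we apply the minimax theorem to
$-b\cdot p-l+t\,b\cdot e_N$, with $(b,l)\in K_1(x)$ and $t\ge0$. The infimum in
$t$ is $-b\cdot p-l$ if $b\cdot e_N\ge0$, and $-\infty$ otherwise. The case of
$H_2^-$ is symmetric.

(ii) Let $K$ be the convex hull of $K_1(x)\times\{0\}$ and
$\{0\}\times K_2(x)$. It is compact, and its points are the pairs
$\big(\mu(b_1,l_1),(1-\mu)(b_2,l_2)\big)$. With $\beta_1:=\mu b_1\cdot e_N$ and
$\beta_2:=(1-\mu)b_2\cdot e_N$, we have
\[
\max_{i=1,2}h_i(s_i)=
\max_K\big\{-b_\H\cdot p'-l_\H-(s_1-s_2)\beta_1-s_2(\beta_1+\beta_2)\big\}.
\]
The infimum of the bracket over $s_1=s_2$ is $-b_\H\cdot p'-l_\H$ if
$\beta_1+\beta_2=0$, and $-\infty$ otherwise. Over $s_1\ge s_2$, the condition
becomes $\beta_1+\beta_2=0$ and $\beta_1\le0$. These conditions describe
$A_\H(x)$ and $A_\H^{\rm reg}(x)$, up to replacing a control of weight zero by
one of zero velocity. The minimax theorem gives the two formulas. The minimizers
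remain bounded when $p'$ does, so $H_T$ and $\HTreg$ are continuous. They are
convex and $M_b$-Lipschitz in $p'$ by definition.

(iii) The sets $I_i:=\{s:h_i(s)<\HTreg(x,p')\}$ are open and bounded, possibly
empty. By (ii), each point of $I_1$ is smaller than each point of $I_2$. We
choose $\lambda$ such that $I_1\subset(-\infty,\lambda)$ and
$I_2\subset(\lambda,+\infty)$.
\end{proof}

\end{document}
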